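\documentclass[10pt,aps,prd,reprint,nofootinbib,amsfonts,amssymb,amsmath]{revtex4-1}
\usepackage[british]{babel}

\begin{document}

\title{The optimal detector network for parity violation in the gravitational wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parity violation in the early universe can leave a net circular polarisation in the stochastic gravitational wave background. Prospects for measuring it have so far been assessed for particular networks. We derive a sharp bound on the polarisation signal-to-noise ratio of all networks of long-wavelength detectors with proportional noise spectra. It holds for any number of detectors, any positions and orientations, any signal spectrum and any frequency-dependent polarisation, and it limits every method of data analysis. Two equally sensitive groups of interferometers on a common axis, twisted by $45^\circ$, attain the bound, and we identify all cases of equality. We also give a bound for unrelated noise spectra, and stronger bounds for detectors on the surface of the Earth. For four identical detectors, the optimal arrangement improves on the LIGO-Virgo-KAGRA geometry by more than a factor of five at 25 Hz, and by at least a factor of two for every signal in the 20--50 Hz band.
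\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from the early universe reach us as a stochastic gravitational wave background (SGWB). If their source violated parity, as helical turbulence and axion inflation do, the two helicities carry different amounts of energy. Astrophysical populations should have no preferred handedness on average, so an isotropic circular polarisation would point to a cosmological origin.

Seto and Taruya showed how to measure this polarisation by cross-correlating ground-based detectors \cite{ST07,ST08}, and Crowder \emph{et al.} applied the method to LIGO data \cite{Crowder}. Martinovic, Badger, Sakellariadou and Mandic \cite{MBSM} searched the third observing run and made a forecast for the upgraded LIGO-Virgo-KAGRA (LVK) network. In their simulations, a turbulence spectrum is detected at a peak amplitude of $1.5\times10^{-9}$. Recovering its polarisation takes $10^{-8}$ in the most favourable model and $5\times10^{-8}$ in their main model, and relies on Virgo and KAGRA. The search has since been extended to the first part of the fourth observing run \cite{O4a}, and the background remains undetected \cite{O4}.

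This raises the question of how far the polarisation threshold can be lowered by a better network. Duval \emph{et al.} \cite{Duval} compared seven third-generation networks and found that geometry largely controls the sensitivity. Symmetric arrangements of space detectors were studied in \cite{Seto07,SC,OS}, overlap functions of general pairs were given in \cite{Domcke}, and a geometric figure of merit for a pair was proposed in \cite{Tsai}. The closest result to ours is in \cite{ST08}, for two L-shaped detectors tangent to a sphere. There the largest single-frequency overlap, 0.84, is found for an antipodal pair twisted by $45^\circ$, and the antipodal separation is suggested as the best one for a broad band. To our knowledge, the optimum over all networks has not been determined, even at a single frequency.

Here we solve this problem for every signal spectrum, for detectors whose noise curves share a common shape. The optimum is the twisted pair of \cite{ST08}, with half of the total sensitivity at each end. The configuration is thus a known one. What is new is the proof that no other arrangement of any number of detectors does better, which turns the forecast of \cite{MBSM} into an exact threshold for all networks. We analyse no strain data and set no new observational limit.

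Section~\ref{sec:method} sets up the problem and derives three inequalities. Section~\ref{sec:models} specifies the signals and networks, Sec.~\ref{sec:results} gives the optimum and its consequences for ground-based detectors, and Sec.~\ref{sec:concl} concludes.

\section{Method}
\label{sec:method}

\subsection{Polarisation signal-to-noise ratio}

We consider a stationary, isotropic, Gaussian SGWB with energy density $\Omega_{\rm GW}(f)$ and polarisation degree $\Pi(f)=V(f)/I(f)\in[-1,1]$, where $I$ and $V$ are Stokes parameters. Each detector is small compared with the wavelength, so detector $a$ records $D_a^{ij}h_{ij}(t,\vec x_a)$ up to a constant. We take the real symmetric tensor $D_a$ to be traceless, with unit norm for the product $\langle D,D'\rangle=D^{ij}D'_{ij}$. The constant is absorbed in the one-sided noise spectrum $P_a(f)$, which is referred to a right-angle interferometer. The noises are Gaussian and mutually independent. A triangular observatory enters through its two noise-orthogonal channels.

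As usual \cite{AR}, we treat the frequency bins of an observation of length $T$ as independent, and write sums over bins as $T\int df$. In each bin the data are complex Gaussian with covariance
\begin{equation}
C_{ab}=P_a\delta_{ab}+S\,(\gamma_I^{ab}+\Pi\gamma_V^{ab}),\quad
S=\frac{3H_0^2\Omega_{\rm GW}}{10\pi^2f^3}.
\end{equation}
Here $\gamma_I$ and $\gamma_V$ are the overlap reduction functions, and $\gamma_V^{aa}=0$. The polarisation signal-to-noise ratio $\rho$ is defined by
\begin{equation}
\rho^2=2T\int_0^\infty df\,S^2\Pi^2\sum_{a<b}\frac{(\gamma_V^{ab})^2}{P_aP_b}.
\label{eq:rho}
\end{equation}
Projecting out an unknown intensity, as in \cite{ST08,SC,Duval}, can only lower it.

This quantity limits every analysis, at any signal strength. To see this, put $N={\rm diag}(P_a)$ and $X_{ab}=S\Pi\gamma_V^{ab}$. Let $C_t=C_0+tX$ be the covariance for polarisation $t\Pi$. For $0\le t\le1$ this is a physical background, so $C_t\ge N$. The relative entropy of one bin with respect to $t=0$ is
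\begin{equation}
K(t)=t\,{\rm tr}(C_0^{-1}X)-\ln\det(C_0^{-1}C_t).
\end{equation}
It satisfies $K(0)=K'(0)=0$ and
\begin{equation}
K''(t)={\rm tr}\,[(C_t^{-1}X)^2]\le{\rm tr}\,[(N^{-1}X)^2].
\label{eq:fisher}
\end{equation}
Summing over bins, the relative entropy of the polarised data with respect to the unpolarised data is at most $\rho^2/2$. Relative entropy cannot increase when the data are reduced to the outcome of a test. A test with false-alarm probability $p<1/2$ and detection probability at least $1/2$ therefore requires
\begin{equation}
\rho^2\ge\ln\frac{1}{4p}.
\label{eq:test}
\end{equation}
This remains true if the intensity and the noise are known exactly and autocorrelations are used.

The trace inequality in Eq.~(\ref{eq:fisher}) also bounds the Fisher information on any parameter $\beta$ of $\Pi(f)$. The bound is Eq.~(\ref{eq:rho}) with $\Pi$ replaced by $\partial_\beta\Pi$.

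\subsection{Overlap function of a general pair}

Take the $z$ axis along a baseline of length $d$, and set $y=2\pi fd/c$. Let $\epsilon_\pm(\hat\Omega)$ be the unit-norm helicity tensors and $\mu=\hat\Omega\cdot\hat z$. Then $\gamma_{I,V}=(\gamma_+\pm\gamma_-)/2$, with
\begin{equation}
\gamma_\pm^{ab}=\frac{5}{4\pi}\int d\hat\Omega\,
(D_a^{ij}\epsilon_{\pm ij})(D_b^{kl}\epsilon_{\pm kl})^*\,e^{iy\mu}.
\label{eq:orf}
\end{equation}
This is a matrix element of an operator on the five-dimensional spin-2 space. The operator commutes with rotations about $\hat z$, so it is diagonal in the azimuthal number $m$. The squared component of $\epsilon_\pm$ along the state $m$ is
\begin{equation}
\frac1{16}\binom{4}{2+m}(1\pm\mu)^{2+m}(1\mp\mu)^{2-m}.
\end{equation}
The operator for $\gamma_I$ therefore has equal eigenvalues at $m$ and $-m$. The one for $\gamma_V$ has eigenvalues $0$, $\pm iu_1$ and $\pm iu_2$ at $m=0,\pm1,\pm2$, where
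\begin{align}
u_2(y)&=\frac54\int_0^1(\mu+\mu^3)\sin(y\mu)\,d\mu=2j_1-\tfrac12j_3,\nonumber\\
u_1(y)&=\frac52\int_0^1(\mu-\mu^3)\sin(y\mu)\,d\mu=j_1+j_3,
\label{eq:u}
\end{align}
and $j_n=j_n(y)$ are spherical Bessel functions.

We use the orthonormal basis
\begin{align}
E_1&=\frac{\hat x\hat x-\hat y\hat y}{\sqrt2},&
E_2&=\frac{\hat x\hat y+\hat y\hat x}{\sqrt2},\nonumber\\
E_3&=\frac{\hat x\hat z+\hat z\hat x}{\sqrt2},&
E_4&=\frac{\hat y\hat z+\hat z\hat y}{\sqrt2},
\end{align}
completed by the axisymmetric tensor $E_5$. Let $a_i$ and $b_i$ be the components of $D_a$ and $D_b$. Up to an overall sign fixed by the helicity convention,
\begin{gather}
\gamma_V^{ab}=A_2u_2(y)+A_1u_1(y),\label{eq:pair}\\
A_2=a_1b_2-a_2b_1,\qquad A_1=a_3b_4-a_4b_3.\nonumber
\end{gather}
This is a rewriting of the known overlap function \cite{ST08,Domcke}.

The Bessel recurrence relations give
\begin{gather}
(y^3u_1)'=2y^2u_2,\qquad u_2'=\frac{5(4-y^2)}{2y^2}\,j_2,\label{eq:rec}\\
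\int_0^yu_2\,dy'=\tfrac53(1-j_0)+\tfrac56j_2.\label{eq:int}
\end{gather}
In elementary functions,
\begin{align}
\tfrac25yu_2&=\Big(\frac2y-\frac3{y^3}\Big)\sin y-\Big(1-\frac3{y^2}\Big)\cos y,\label{eq:trig1}\\
\tfrac25y(u_2-u_1)&=\Big(\frac4y-\frac9{y^3}\Big)\sin y-\Big(1-\frac9{y^2}\Big)\cos y.\label{eq:trig2}
\end{align}
The squared coefficients in these two lines sum to $1-2y^{-2}-3y^{-4}+9y^{-6}$ and $1-2y^{-2}+9y^{-4}+81y^{-6}$. The first sum is at most 1 for $y\ge2$, and the second for $y\ge3$.

Both $j_2$ and $j_3$ are positive on $(0,4]$. By Eq.~(\ref{eq:rec}), $u_2$ rises from zero to
\begin{equation}
u_2(2)=\tfrac5{32}(5\sin2-2\cos2)\simeq0.840,
\end{equation}
and then falls to $u_2(4)\simeq0.118$. Together with Eq.~(\ref{eq:trig1}), this shows that $|yu_2|\le5/2$ for all $y$, and that $|u_2|$ has its global maximum at $y=2$.

\subsection{An inequality for the frequency integral}

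Fix a non-negative integrable weight $q(f)$, which may be concentrated at one frequency, and a maximum baseline $\ell\le\infty$. For a bounded function $g(y)$, define the seminorm
\begin{equation}
\|g\|^2=\sup_{0\le d\le\ell}\int_0^\infty df\,q(f)\,g(2\pi fd/c)^2 .
\end{equation}
We claim that, for every $q$ and $\ell$,
\begin{equation}
\|u_1\|\le\tfrac23\|u_2\|,\qquad \|u_2-u_1\|\le\|u_2\|.
\label{eq:freq}
\end{equation}
The idea is to compare each function with an average of $u_2$ over shorter baselines.

Integrating the first identity in Eq.~(\ref{eq:rec}) gives
\begin{equation}
u_1(y)=2\int_0^1\lambda^2u_2(\lambda y)\,d\lambda.
\label{eq:dil}
\end{equation}
Since $\lambda d\le\ell$ whenever $d\le\ell$, Minkowski's inequality gives the first claim.

The second claim follows on integrating, with weight $q$, the pointwise inequality
\begin{equation}
[u_2(y)-u_1(y)]^2\le\int_0^1u_2(\lambda y)^2d\lambda=\frac1y\int_0^yu_2^2\,dy'.
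\label{eq:point}
\end{equation}
For $y\le4$ we have $u_2\ge0$ and $2u_1-u_2=\frac52j_3\ge0$, so $|u_2-u_1|\le u_1$. The Cauchy-Schwarz inequality in Eq.~(\ref{eq:dil}) gives $u_1^2\le\frac45\int_0^1u_2(\lambda y)^2d\lambda$, which proves Eq.~(\ref{eq:point}) in this range.

For $y\ge4$, Eq.~(\ref{eq:trig2}) gives $y|u_2-u_1|\le5/2$, while Eq.~(\ref{eq:u}) gives
\begin{equation}
|u_2-u_1|\le\frac54\int_0^1|3\mu^3-\mu|\,d\mu=\frac{25}{48}.
\end{equation}
Hence $y(u_2-u_1)^2\le125/96<1.31$. On the other hand, Eq.~(\ref{eq:int}) takes the values 0.3159, 1.8371 and 2.2122 at $y=1$, 3 and 4. The Cauchy-Schwarz inequality on $[0,1]$, $[1,3]$ and $[3,4]$ then gives
\begin{equation}
\int_0^4u_2^2\,dy\ge0.31^2+\frac{1.52^2}{2}+0.37^2>1.38 .
\end{equation}
This completes the proof of Eq.~(\ref{eq:point}).

\subsection{An inequality for one pair}

Let $L_x,L_y,L_z$ be the real antisymmetric generators of rotations on the spin-2 space, so that $\sum_iL_i^2=-6$. Define
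\begin{equation}
Q_{ab}=\frac16\sum_i\langle D_b,L_iD_a\rangle^2+\frac13\big(1-\langle D_a,D_b\rangle^2\big).
\label{eq:Q}
\end{equation}
This number does not depend on the choice of axes or on the detector positions, and $Q_{aa}=0$. We show that every pair with $d\le\ell$ obeys
\begin{equation}
\int df\,q\,(\gamma_V^{ab})^2\le Q_{ab}\,\|u_2\|^2.
\label{eq:pairbound}
\end{equation}

From $L_zE_1=2E_2$ and $L_zE_3=E_4$ we get $\langle D_b,L_zD_a\rangle=2A_2+A_1$. Next, replace $D_b$ by its part orthogonal to $D_a$, which leaves $A_1$ and $A_2$ unchanged. Each $|A_m|$ is at most the product of the lengths of the two projections on the corresponding plane. The Cauchy-Schwarz inequality then gives $(|A_1|+|A_2|)^2\le1-\langle D_a,D_b\rangle^2$. With $r=|A_2|$ and $t=|A_1|$, it follows that
\begin{equation}
Q_{ab}\ge
\begin{cases}
r^2+\frac43rt+\frac12t^2,&A_1A_2\ge0,\\[2pt]
r^2+\frac12t^2,&A_1A_2<0.
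\end{cases}
\end{equation}
We now apply Eq.~(\ref{eq:freq}) to Eq.~(\ref{eq:pair}) in three cases.

(i) If $A_1A_2\ge0$, then $\|ru_2+tu_1\|\le(r+\frac23t)\|u_2\|$, and $(r+\frac23t)^2\le Q_{ab}$.

(ii) If $A_1A_2<0$ and $t\le r$, write
\[
ru_2-tu_1=(r-t)u_2+t(u_2-u_1).
\]
Its seminorm is at most $r\|u_2\|$, and $r^2\le Q_{ab}$.

(iii) If $A_1A_2<0$ and $t>r$, write
\[
ru_2-tu_1=r(u_2-u_1)-(t-r)u_1.
\]
Its seminorm is at most $(\frac13r+\frac23t)\|u_2\|$, and
\[
(\tfrac13r+\tfrac23t)^2\le(\tfrac19+\tfrac89)(r^2+\tfrac12t^2)\le Q_{ab}.
\]
This proves Eq.~(\ref{eq:pairbound}).

\subsection{An inequality for the network}

The last step is to show that the $Q_{ab}$ cannot all be large. For weights $p_a\ge0$ with $\sum_ap_a=1$, we prove
\begin{equation}
\bar Q\equiv\sum_{a,b}p_ap_bQ_{ab}\le\frac12 .
\label{eq:net}
\end{equation}
As in Welch's bound on overlaps of unit vectors \cite{Welch}, we work with the second-moment matrix. Regarding $D_a$ as a five-component vector, put $M=\sum_ap_aD_aD_a^T$. This matrix is positive semidefinite with unit trace.

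Symmetric $5\times5$ matrices split under rotations into orthogonal parts of spin 0, 2 and 4. Write $M=\frac15\mathbf{1}+M_2+M_4$, and let $n_2,n_4$ be the Frobenius norms of $M_2,M_4$. A matrix $Y$ of spin $l$ obeys $-\sum_i[L_i,[L_i,Y]]=l(l+1)Y$, and hence
\begin{equation}
\sum_iL_iYL_i^T=\big[6-\tfrac12l(l+1)\big]Y.
\end{equation}
It follows that
\begin{align}
\bar Q&=\frac16\sum_i{\rm tr}(ML_iML_i^T)+\frac13(1-{\rm tr}\,M^2)\nonumber\\
&=\frac16\Big(\frac65+3n_2^2-4n_4^2\Big)+\frac13\Big(\frac45-n_2^2-n_4^2\Big)\nonumber\\
&=\frac7{15}+\frac{n_2^2}{6}-n_4^2.
\label{eq:Qbar}
\end{align}

Apply this first to $ee^T$, for a single unit tensor $e$. Then $\bar Q=0$ and $n_2^2+n_4^2=4/5$. The spin-2 and spin-4 parts of $ee^T$ therefore have squared norms $2/7$ and $18/35$, whatever $e$ is.

Moreover, the spin-2 part of $ee^T$ can point in any direction. Since spin 2 occurs only once, this part is a fixed nonzero multiple of the traceless part of the $3\times3$ matrix $e^2$. Take $e$ diagonal with entries $\sqrt{2/3}\cos(\phi+2\pi k/3)$, $k=0,1,2$. The traceless part of $e^2$ then has entries $\frac13\cos(2\phi+4\pi k/3)$. These cover all diagonal traceless directions as $\phi$ varies, and rotations supply the rest.

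Return to a general $M$, and choose $e$ so that the spin-2 part of $ee^T$ is antiparallel to $M_2$. Positivity gives
\begin{equation}
0\le e^TMe\le\frac15-\sqrt{\frac27}\,n_2+\sqrt{\frac{18}{35}}\,n_4 .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
\frac27n_2^2\le\Big(\frac15+\frac3{35}\Big)\Big(\frac15+6n_4^2\Big)=\frac27\Big(\frac15+6n_4^2\Big).
\end{equation}
Equation~(\ref{eq:Qbar}) now gives $\bar Q\le\frac7{15}+\frac1{30}=\frac12$.

\section{Models}
\label{sec:models}

We allow any $\Omega_{\rm GW}(f)\ge0$ and any $\Pi(f)\in[-1,1]$, including polarisations that change sign. This covers both classes considered in \cite{MBSM}. One is a power law. The other is the turbulence spectrum $\Omega_{\rm GW}=\Omega_{\rm peak}F(f)$, with
\begin{equation}
F(f)=\begin{cases}f/f_{\rm peak},&f\le f_{\rm peak},\\
(f/f_{\rm peak})^{-8/3},&f>f_{\rm peak},\end{cases}
\label{eq:turb}
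\end{equation}
and $f_{\rm peak}=25$ Hz. The polarisation may be constant, or equal to $(f/1\,{\rm Hz})^\beta$ in the observing band with $\beta\le0$.

For the main result, the detectors have noise curves of a common shape and arbitrary levels,
\begin{equation}
P_a(f)=P(f)/w_a,\qquad w_a>0,\qquad W=\sum_aw_a.
\label{eq:noise}
\end{equation}
The total sensitivity $W$ is the resource held fixed. For identical detectors with $w_a=1$ it is their number. Equation~(\ref{eq:rho}) becomes
\begin{equation}
\rho^2=\sum_{a<b}w_aw_b\int df\,q\,(\gamma_V^{ab})^2,\quad q=\frac{2TS^2\Pi^2}{P^2}.
\label{eq:rhoq}
\end{equation}
We assume that $0<\int q\,df<\infty$. Both the signal model and the noise shape will enter only through
\begin{equation}
G(d)=\int_0^\infty df\,q(f)\,u_2(2\pi fd/c)^2 .
\end{equation}
This function is continuous, and it vanishes at $d=0$ and as $d\to\infty$. It therefore has a maximum on $[0,\ell]$, at a distance we call $d_*$.

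\section{Results}
\label{sec:results}

We begin with networks that may be placed anywhere. We then restrict them to the Earth, and finally compare with the LVK geometry.

\subsection{The optimal network}

Our main result is the following. \emph{Every network with noise as in Eq.~(\ref{eq:noise}) and baselines no longer than $\ell$ satisfies}
\begin{equation}
\boxed{\;\rho^2\le\frac{W^2}{4}\,\max_{0\le d\le\ell}G(d).\;}
\label{eq:main}
\end{equation}
\emph{Equality holds for two groups of interferometers of weight $W/2$ each, a distance $d_*$ apart, with all arms perpendicular to the baseline and one group rotated by $45^\circ$ relative to the other.}

To prove the bound, insert Eq.~(\ref{eq:pairbound}) in Eq.~(\ref{eq:rhoq}) and use Eq.~(\ref{eq:net}) with $p_a=w_a/W$:
\begin{equation}
\rho^2\le G(d_*)\sum_{a<b}w_aw_bQ_{ab}\le\frac{W^2}{4}G(d_*).
\end{equation}
For equality, place weight $W_1$ at $z=0$ with tensor $E_1$, and weight $W_2$ at $z=d_*$ with tensor $E_2$. Each pair joining the two sites has $|A_2|=1$ and $A_1=0$. Hence $\rho^2=W_1W_2G(d_*)$, which equals the bound when $W_1=W_2$.

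This settles the problem for any even number of identical detectors. For a general set, assign each detector in turn to the lighter group. Then $|W_1-W_2|\le w_{\max}$, and $\rho^2$ is at least a fraction $1-(w_{\max}/W)^2$ of the bound.

The optimal network loses nothing when the intensity is unknown. The operator for $\gamma_I$ is a multiple of the identity on the span of $E_1$ and $E_2$, so $\gamma_I=0$ between the sites at every frequency. No isotropic unpolarised background, and no noise correlation within a site, can contribute to the mean cross-correlation. Averaging the data at each site with weights $w_a$ and correlating the two averages with the optimal filter gives
\begin{equation}
{\rm SNR}^2=2T\int df\,\frac{S^2\Pi^2\,u_2(2\pi fd_*/c)^2}{(2P/W+S)^2},
\end{equation}
where the variance is that of the unpolarised hypothesis. For weak signals, $S\ll P/W$, this equals the right side of Eq.~(\ref{eq:main}).

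The optimum is also essentially unique. Equality in Eq.~(\ref{eq:main}) requires equality in Eq.~(\ref{eq:pairbound}) for every pair. This forces $A_1=0$. Indeed, cases (i) and (ii) are strict when $t>0$. Case (iii) is strict because Eq.~(\ref{eq:dil}) bounds the weighted norm of $u_1$ by $2\int_0^1\lambda^2\sqrt{G(\lambda d)}\,d\lambda$, and $G(\lambda d)\to0$ as $\lambda\to0$.

With $A_1=0$ and $D_a\ne\pm D_b$, equality requires $G(d)=G(d_*)$ and $A_2^2=1-\langle D_a,D_b\rangle^2$. The latter means that both tensors lie in the span of $E_1$ and $E_2$. Such a tensor has a single null direction, which is the baseline. Every other detector differs in tensor from at least one of these two, so the whole network lies on one axis with transverse tensors. If $\psi_a$ is the orientation about this axis, then $Q_{ab}=\sin^2 2(\psi_a-\psi_b)$, and $\bar Q=\frac12$ amounts to $\sum_aw_ae^{4i\psi_a}=0$. These conditions are also sufficient for equality.

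If $G$ has a single maximiser, only two orientations can occur, because three points on a line cannot be mutually equidistant. The two groups must then have equal weights and a $45^\circ$ twist. The only remaining freedom is to divide one group between the two points at distance $d_*$ from the other.

For the turbulence model (\ref{eq:turb}), the smallest amplitude at which any network of total sensitivity $W$ reaches a given value $\rho_0$ is thus exactly
\begin{equation}
\Omega_{\rm peak}^{\min}=\frac{10\pi^2\rho_0}{3H_0^2W}
\left[\frac T2\max_{d\le\ell}\int df\,\frac{F^2\Pi^2u_2^2}{f^6P^2}\right]^{-1/2},
\label{eq:thr}
\end{equation}
with $u_2=u_2(2\pi fd/c)$. Taking $\rho_0$ from Eq.~(\ref{eq:test}) gives an amplitude below which no network and no test can reach the stated error probabilities. Replacing $\Pi$ by $\partial_\beta\Pi$ and $\rho_0$ by $1/\sigma_\beta$ gives the Cram\'er-Rao limit for unbiased measurement of $\beta$, the parameter studied in \cite{MBSM}. The same geometry is optimal for that task, with its own $d_*$.

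If the noise curves are unrelated, we apply Eq.~(\ref{eq:main}) at each frequency separately, with $w_a=1/P_a(f)$. This gives
\begin{equation}
\rho^2\le\frac T2\int df\,S^2\Pi^2\Big(\sum_a\frac1{P_a}\Big)^2u_2(y_f)^2,
\label{eq:general}
\end{equation}
where $y_f=\min(2,2\pi f\ell/c)$. This bound is sharp for narrow-band signals, for which the best unconstrained separation is $c/(\pi f)$.

\subsection{Networks on the Earth}

Let $R$ be the radius of the Earth, and put $x=2\pi fR/c$. Any network on or inside the Earth has $\ell=2R$. If $q$ is supported where $x\le1$, that is below 7.5 Hz, then $G$ increases on $[0,2R]$. The twisted antipodal network is then exactly optimal, even against networks that contain tilted or vertical detectors.

At higher frequencies a stronger bound holds for horizontal interferometers. Let two sites subtend an angle $\theta$ at the centre of the Earth, and put $s=\sin(\theta/2)$, so that $y=2xs$. Let $\Delta$ be the mean of the angles that the two arm bisectors make with the great circle through the sites. Equations (26) and (27) of \cite{ST08} can be written as
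\begin{gather}
\gamma_V=\Theta\sin4\Delta,\nonumber\\
\Theta=\frac{y}{2x}\Big[s^2u_2(y)-\frac54(1-s^2)j_3(y)\Big].
\label{eq:earth}
\end{gather}

We need the estimate $|yj_3|\le6/5$. For $y\ge4.5$ it follows from the elementary form of $j_3$, which gives
\[
(yj_3)^2\le1+6y^{-2}+45y^{-4}+225y^{-6}<1.44.
\]
For $y\le4.5$ it follows from $yj_3=\sqrt{\pi y/2}\,J_{7/2}(y)$ and Landau's bound $|J_\nu|\le0.675\,\nu^{-1/3}$ \cite{Landau}. Combining it with $|yu_2|\le5/2$, we find
\begin{equation}
\Theta^2\le\frac{(3+2s^2)^2}{16x^2}\le\frac{9+16s^2}{16x^2}.
\label{eq:env}
\end{equation}
If $\hat n_a$ is the vertical at site $a$, then $s_{ab}^2=(1-\hat n_a\cdot\hat n_b)/2$, and
\begin{equation}
\sum_{a<b}w_aw_bs_{ab}^2=\frac14\Big(W^2-\Big|\sum_aw_a\hat n_a\Big|^2\Big)\le\frac{W^2}4.
\label{eq:s2}
\end{equation}
Every network of horizontal interferometers therefore obeys, at each frequency,
\begin{equation}
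\sum_{a<b}w_aw_b(\gamma_V^{ab})^2\le\frac{17W^2-9\sum_aw_a^2}{32x^2}.
\label{eq:ceiling}
\end{equation}
No choice of sites or orientations avoids this suppression at high frequency.

For broad bands at high frequency we can find the exact constant. Take an integrable function $q_0$ supported in a bounded band away from zero, set $q(f)=q_0(f/\kappa)$, and let $\kappa\to\infty$ with the network fixed. For distinct sites, Eq.~(\ref{eq:earth}) gives
\[
x\Theta=-\tfrac58(1+s^2)\cos y+O(1/y).
\]
By the Riemann-Lebesgue lemma, $\cos^2y$ averages to $1/2$. Relative to the antipodal value $\rho_{\rm anti}^2=W^2G(2R)/4$, we obtain
\begin{align}
\lim_{\kappa\to\infty}\frac{\rho^2}{\rho_{\rm anti}^2}
&=\sum_{\substack{a<b\\ s_{ab}>0}}\frac{w_aw_b}{W^2}(1+s_{ab}^2)^2\sin^24\Delta_{ab}\nonumber\\
&\le\frac54-\frac{\sum_aw_a^2}{2W^2},
\label{eq:high}
\end{align}
where we used $(1+s^2)^2\le1+3s^2$ and Eq.~(\ref{eq:s2}).

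To approach this bound, place all detectors at distinct sites on one great circle, with bisectors at $22.5^\circ$ to it, so that $\sin^24\Delta=1$ for every pair. Then gather them into two small antipodal groups of equal weight. For two identical detectors the bound equals 1, which confirms the suggestion of \cite{ST08} in this limit. Larger networks can beat the antipodal one, but by less than $12\%$ in $\rho$.

\subsection{Comparison with LIGO-Virgo-KAGRA}

To isolate the effect of geometry, we take four identical detectors and put $\eta^2=\sum_{a<b}(\gamma_V^{ab})^2$. Table~\ref{tab} lists the six LVK baselines, with angles and $R=6400$ km taken from \cite{ST08}. We set $|\sin4\Delta|=1$ for the three KAGRA baselines, which can only favour the existing network.

\begin{table}[b]
\caption{Baselines between Hanford (H), Livingston (L), Virgo (V) and KAGRA (K). The last row is Eq.~(\ref{eq:earth}) at 25 Hz, where $x=3.353$.}
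\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & HL & HV & LV & HK & LK & VK\\ \hline
$\theta$ (deg) & 27.2 & 79.6 & 76.8 & 72.4 & 99.2 & 86.6\\
$|\sin4\Delta|$ & 0.93 & 0.65 & 0.46 & $\le1$ & $\le1$ & $\le1$\\
$|\Theta|$ & 0.001 & 0.121 & 0.105 & 0.081 & 0.237 & 0.163
\end{tabular}
\end{ruledtabular}
\end{table}

At 25 Hz, the peak of the turbulence model, the table gives $\eta^2<0.1$, so $\eta<0.32$. The HL baseline is almost blind there, consistent with the dependence on Virgo and KAGRA reported in \cite{MBSM}. The optimal network has $\eta=2u_2(2)\simeq1.68$, at a separation of about 3800 km. It reaches the same $\rho$ with an amplitude more than five times smaller.

This separation cannot be realised with horizontal detectors on the Earth, although it is close to the diameter of the Moon, a site considered in \cite{ST08}. On the Earth, Eq.~(\ref{eq:ceiling}) limits four detectors to $\eta\le0.81$ at 25 Hz. Two sites with two detectors each, at $\theta=127^\circ$ and $|\sin4\Delta|=1$, give $\eta\simeq0.64$. This is already at least twice the LVK value.

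Unequal noise levels do not close the gap to Eq.~(\ref{eq:general}). Every baseline other than LK has $\gamma_V^2<0.237^2/2$. With $v=(w_H+w_V)/2$, it follows that
\begin{align}
\sum_{a<b}w_aw_b(\gamma_V^{ab})^2&\le0.237^2(w_K+v)(w_L+v)\nonumber\\
&\le0.237^2\,W^2/4 .
\end{align}
At 25 Hz the LVK network thus reaches less than $29\%$ of the optimal $\rho$ for its total sensitivity, whatever the noise levels.

Finally, we compare the networks over a band, again with identical detectors. The first inequality in Eq.~(\ref{eq:env}) and the angles in Table~\ref{tab} give $\eta<2.01/x$ for LVK at every frequency. The twisted network with $d=3400$ km has $\eta=2u_2(y)$, with $y=17x/32$. Between 20 and 50 Hz, $y$ runs from 1.425 to 3.563. At $y=1.425$, $\pi$ and $3.563$, the values of $u_2$ are 0.758, 0.554 and 0.347. Since $u_2$ is monotonic on each of $[1.425,2]$, $[2,\pi]$ and $[\pi,3.563]$, we have $xu_2>2.03$ throughout. The ratio of the two values of $\eta$ therefore exceeds 2 across the band. For every spectrum and every $\Pi(f)$, the amplitude needed to reach a given $\rho$ from this band is at least halved.

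\section{Conclusions}
\label{sec:concl}

We have determined the best sensitivity to isotropic circular polarisation that a network of given total sensitivity can have. For proportional noise curves the answer is Eq.~(\ref{eq:main}), for every spectrum and polarisation model. The search over all numbers, positions and orientations of detectors reduces to the choice of a single distance. Two sites suffice, and their cross-correlation is automatically free of any isotropic unpolarised foreground.

For the turbulence model of \cite{MBSM}, Eq.~(\ref{eq:thr}) gives the lowest possible polarisation threshold. The LVK geometry falls well short of the optimum at the peak of that spectrum. Part of the loss could be recovered at other sites, while Eq.~(\ref{eq:ceiling}) shows that part of it is unavoidable for horizontal detectors on the Earth.

Our results assume an isotropic Gaussian background and detectors that are small compared with the wavelength. They do not cover measurements that use the kinematic dipole \cite{Domcke}. Two problems remain open: the exact broadband optimum for noise curves of different shapes, and the exact optimum on the surface of the Earth at intermediate frequencies. In these cases we have given upper bounds only.

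\end{document}
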